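\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\D}{{\bf D}}
\newcommand{\N}{{\bf N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\GG}{{\cal G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\z}{\zeta}
\begin{document}

\begin{center}
{\large\bf ON APPROXIMATION BY POLYNOMIALS AND ENTIRE FUNCTIONS ON ARBITRARY CLOSED SETS IN THE PLANE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove direct and inverse theorems of Bernstein type on every compact set in the plane. For the rate $n^{-\alpha}$ they match up to the factor $(\log^*n)^\alpha$, where $\log^*$ is the iterated logarithm, and this factor is sharp. The main tool is a form of Runge's theorem with absolute constants and optimal order of growth. On general closed sets, entire functions of exponential type have to be replaced by those of growth $\exp(Cr\log^*r)$. On unbounded uniformly perfect sets with a Levin majorant there is no loss.
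\end{abstract}

\section{Introduction and Main Results}

Let $\PP_n$ be the set of polynomials of degree at most $n$, and let ${\cal E}_\sigma$ be the set of entire functions of exponential type at most $\sigma$. For an infinite compact set $K\subset\C$ and an unbounded closed set $E\subset\C$ put
$$E_n(f,K):=\inf_{p\in\PP_n}\|f-p\|_K,\qquad A_\sigma(f,E):=\inf_{q\in{\cal E}_\sigma}\|f-q\|_E,$$
where the norms are uniform.

By Bernstein's theorems, for $0<\alpha<1$ a bounded function satisfies $A_\sigma(f,\R)=O(\sigma^{-\alpha})$ exactly when it is H\"older continuous with exponent $\alpha$. Andrievskii \cite{and08}, following work of Shirokov, obtained such a description on closed subsets of $\R$ whose gaps are bounded and sufficiently separated. He measures smoothness with Levin's conformal mapping, whose level lines show how far from $E$ an approximant remains bounded. For polynomials in the plane this role is played by the level lines of Green's function; see \cite{and06} and, for descriptions by continuation of $f$ beyond $K$, Dyn'kin \cite{dyn}. These descriptions rest on geometric assumptions about the set. The Bernstein--Walsh theorem \cite{wal} needs essentially none, but its constant depends on the set and on the level line, so it gives no information on power rates.

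Our aim is to find out what remains true with no geometric assumptions. The level lines are then taken from Siciak's functions \cite{sic}:
$$\Phi_n(z):=\sup\{|p(z)|:\ p\in\PP_n,\ \|p\|_K\le1\},\qquad \Omega_n:=\{z:\ \Phi_n(z)<2\}.$$
For $\alpha>0$ denote by $\Lambda^\alpha(K)$ the class of functions having a representation on $K$
\begin{equation}\label{rep}
f=\sum_{j=0}^\infty F_j,\qquad F_j\mbox{ analytic in }\Omega_{2^j},\quad \sup|F_j|=O(2^{-j\alpha}).
\end{equation}

\noindent{\bf Example 1.} If $K$ is the closed unit disc, then $\Omega_n=\{|z|<2^{1/n}\}$, and $\Lambda^\alpha(K)$ is the analytic H\"older--Zygmund class.

\noindent{\bf Example 2.} If $K=\{|P|\le1\}$ with $\deg P=n$, then $\Omega_n=\{|P|<2\}$.

\medskip
Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to obtain a number not exceeding $1$. Our main result is as follows.

\begin{theorem}\label{th1}
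{\rm(i)} For every infinite compact set $K\subset\C$ and every $\alpha>0$,
$$E_n(f,K)=O(n^{-\alpha})\ \Longrightarrow\ f\in\Lambda^\alpha(K)\ \Longrightarrow\ E_n(f,K)=O\left(\Big(\frac{\log^*n}{n}\Big)^{\alpha}\right).$$
{\rm(ii)} There is a compact set $K$ with connected complement such that, for every $\alpha>0$, some $f\in\Lambda^\alpha(K)$ satisfies
$$\limsup_{n\to\infty}\Big(\frac n{\log^*n}\Big)^\alpha E_n(f,K)>0.$$
\end{theorem}

Thus (\ref{rep}) determines the critical exponent of approximation on every compact set, but in general not the exact order. Part (i) follows from a Bernstein--Walsh estimate with an absolute constant $C$.

\begin{theorem}\label{th2}
Let $n,k\in\N$, and let $F$ be analytic in $\Omega_n$ with $|F|\le1$. Then
$$E_N(F,K)\le Ck^22^{-k}\qquad\mbox{for } N\ge n(k+\log^*n+3).$$
\end{theorem}

This in turn comes from a statement that applies to any scale of growth. We call $W$ an {\it envelope} if $W=\max\{1,\sup|q|\}$, where $q$ runs over a locally bounded family of entire functions. Examples are $\Phi_n$, and $\max\{1,|P|\}$ with $P$ entire.

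\begin{theorem}\label{th3}
Let $W$ be an envelope, and let $F$ be analytic in $\{W<2\}$ with $|F|\le1$. For every $k\in\N$ there is an entire function $G$ such that
$$|F-G|\le Ck^22^{-k}\ \mbox{ on }\{W=1\},\qquad |G|\le1+Ck^22^{-k}\,W^{k+\log^*W}\ \mbox{ in }\C,$$
where $C$ is an absolute constant.
\end{theorem}

The classical growth estimates of Keldysh and Arakelyan concern special sets such as angles and strips (see \cite[Chapter IV]{gai}). Theorem \ref{th3} assumes no regularity of the set or of $W$. In particular, if $P$ is of exponential type, then a bounded analytic function in $\{|P|<2\}$ is a uniform limit on $\{|P|\le1\}$ of entire functions with $\log\max_{|z|=r}|G|=O(r\log^*r)$.

The iterated logarithm is needed even for locally constant functions on lemniscates. Such functions were studied, with constants depending on the lemniscate, in \cite{apnev} and \cite{nevves}.

\begin{theorem}\label{th4}
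{\rm(i)} There are polynomials $P$ of arbitrarily large degree $n$ and locally constant functions $F:\{|P|<2\}\to\{0,\pm1\}$ such that
$$E_N(F,\{|P|\le1\})\ge\frac12\qquad\mbox{for }N\le\frac15\,n\log^*n.$$
{\rm(ii)} There are an entire function $P$ of exponential type and a locally constant function $F:\{|P|<2\}\to\{0,\pm1\}$ such that every entire $G$ with $|F-G|\le1/4$ on $\{|P|\le1\}$ satisfies
$$\limsup_{r\to\infty}\frac{\log\max_{|z|=r}|G(z)|}{r\log^*r}>0.$$
\end{theorem}

Hence a direct theorem for exponential type requires some hypothesis on the set. Let $E\ne\C$ be unbounded, closed and uniformly perfect, in the sense that (see \cite{pom})
\begin{equation}\label{up}
{\rm cap}\,\{z\in E:\ |z-x|\le r\}\ge c\,r\qquad(x\in E,\ r>0).
\end{equation}
We call a continuous function $M$ a {\it Levin majorant} of $E$ if it vanishes on $E$, is positive and harmonic off $E$, and
\begin{equation}\label{lev}
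M(z)\le C(1+|z|),\qquad |q(z)|\le\|q\|_E\,e^{C\sigma M(z)}\quad(q\in{\cal E}_\sigma,\ \|q\|_E<\infty).
\end{equation}
The sets of \cite{and08} satisfy (\ref{up}), and the imaginary part of Levin's mapping, extended symmetrically, satisfies (\ref{lev}).

\begin{theorem}\label{th5}
Let $E$ satisfy {\rm(\ref{up})} and have a Levin majorant $M$. Let $f$ be bounded on $E$ and $\alpha>0$. Then $A_\sigma(f,E)=O(\sigma^{-\alpha})$ if and only if $f=\sum_{j\ge0}F_j$ on $E$, where $F_j$ is analytic in $\{M<2^{-j}\}$ and $\sup|F_j|=O(2^{-j\alpha})$.
\end{theorem}

Below, $C$ denotes positive constants that may change from line to line. They are absolute unless stated otherwise, and $a\preceq b$ means $a\le Cb$. We write $\D$ for the unit disc, $dA$ for area, and $\exp_m$ for the $m$-th iterate of the exponential.

Section 2 contains an estimate for the $\db$-equation. It combines Carleson's method of cutting along level sets with Dahlberg's approximation theorem and Jones' solution formula. Theorems \ref{th2} and \ref{th3} are proved in Section 3. In Section 4 we construct the polynomials needed for the lower bounds. Sections 5, 6 and 7 contain the proofs of Theorems \ref{th4}, \ref{th1} and \ref{th5}, respectively.

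\section{Auxiliary Results about the $\db$-Equation}

For $z,w\in\D$ let
$$g(z,w):=\log\left|\frac{1-\bar wz}{z-w}\right|,\qquad\Delta(z):=\{\z:\ |\z-z|<\tfrac12|1-\bar z\z|\}.$$
For a positive measure $\nu$ and a function $m\ge0$ in $\D$ put
$$\|\nu\|_*:=\sup_{z}\int\frac{1-|z|^2}{|1-\bar z\z|^2}\,d\nu(\z),\qquad
[m]:=\sup_{z}\int\frac{(1-|z|^2)\,m(\z)}{|z-\z|\,|1-\bar z\z|}\,dA(\z).$$
We identify $m$ with $m\,dA$. The quantity $\|\nu\|_*$ is comparable to the Carleson norm of $\nu$, and
\begin{equation}\label{loc}
\|m\|_*\le[m]\preceq\|m\|_*+\sup_z\int_{\Delta(z)}\frac{m(\z)}{|\z-z|}\,dA(\z).
\end{equation}
We use three known facts. For the first two see \cite[Chapter VI]{gar}; the third is Dahlberg's theorem \cite{dah}, which sharpens results of Varopoulos and Garnett.

(a) The function $\int(1-\bar wz)^{-1}d\nu(w)$ has BMOA norm at most $C\|\nu\|_*$.

(b) If $h$ is the Poisson integral of a BMO function, then $\|(1-|z|)|\nabla h|^2\|_*\preceq\|h\|_{BMO}^2$.

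(c) If $h$ is harmonic in $\D$ and $\ve>0$, there is a function $\varphi$ of locally bounded variation with $|\varphi-h|<\ve$ and
$$\|\,|\nabla\varphi|\,\|_*\preceq\ve+\ve^{-1}\|(1-|z|)|\nabla h|^2\|_*.$$

\begin{lemma}\label{cut}
Let $u$ be continuous and subharmonic in $\D$, $0\le u\le T$, $T\ge1$, and let $t\in\R$. There is a continuous function $\chi:\D\to[0,1]$ in $W^{1,1}_{loc}$, equal to $1$ near $\{u\le t\}$ and to $0$ near $\{u\ge t+1\}$, such that $[\,|\nabla\chi|\,]\preceq T^2$.
\end{lemma}

\begin{proof}
By the Riesz theorem $u=h_0-\int g(\cdot,w)d\mu(w)$, where $h_0$ is harmonic, $0\le h_0\le T$, and $\int g(\cdot,w)d\mu(w)\le T$. Since
\begin{equation}\label{gr}
2g(z,w)\ge\frac{(1-|z|^2)(1-|w|^2)}{|1-\bar wz|^2},
\end{equation}
the measure $d\nu:=(1-|w|^2)d\mu$ satisfies $\|\nu\|_*\le2T$. Write $u=h+\psi$, where
$$h(z):=h_0(z)-\Re\int\frac{d\nu(w)}{1-\bar wz},\qquad
\psi(z):=\int\left(\Re\frac{1-|w|^2}{1-\bar wz}-g(z,w)\right)d\mu(w).$$
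The last integrand is the logarithm of the modulus of a primary factor of Tsuji's type. Differentiation gives
$$|\nabla\psi(\z)|\le\int k(\z,w)\,d\mu(w),\qquad k(\z,w):=\frac{(1-|w|^2)^2}{|\z-w|\,|1-\bar w\z|^2}.$$

We have $\int_\D k(\z,w)dA(\z)\preceq1-|w|$ and $k(\z,w)\preceq(1-|w|)|\z-w|^{-2}$. Let $Q$ be a Carleson square of side $\ell$. Using the first bound for $w\in2Q$ and the second for $w\in2^{j+1}Q\setminus2^jQ$, we get
$$\int_Q|\nabla\psi|\,dA\preceq\sum_{j\ge0}4^{-j}\nu(2^{j+1}Q)\preceq T\ell.$$
Moreover,
$$\int_{\Delta(z)}\frac{k(\z,w)}{|\z-z|}\,dA(\z)\preceq g(z,w).$$
Indeed, if $|z-w|\le\frac34|1-\bar wz|$, this follows from $k(\z,w)\le4/|\z-w|$. Otherwise $k(\z,w)\preceq(1-|w|)|1-\bar wz|^{-2}$ on $\Delta(z)$, and (\ref{gr}) applies. By (\ref{loc}), $[\,|\nabla\psi|\,]\preceq T$.

By (a), (b) and (c) there is $\varphi_0$ with $|\varphi_0-h|<1/10$ and $\|\,|\nabla\varphi_0|\,\|_*\preceq T^2$. Let $\varphi(z)$ be the average of $\varphi_0$ against a smooth radial bump centered at $z$ of radius $(1-|z|^2)/8$. Such averages reproduce $h$, so $|\varphi-h|\le1/10$. By Poincar\'e's inequality,
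$$|\nabla\varphi(z)|\preceq(1-|z|)^{-2}\int_{\Delta(z)}|\nabla\varphi_0|\preceq\frac{T^2}{1-|z|}.$$
Hence (\ref{loc}) gives $[\,|\nabla\varphi|\,]\preceq T^2$. It remains to take $\chi:=\theta(\varphi+\psi-t)$, where $\theta=1$ on $(-\infty,1/4]$, $\theta=0$ on $[3/4,\infty)$, and $\theta$ is linear in between.
\end{proof}

\begin{lemma}\label{dbar}
Let $X$ be an open set whose components are simply connected and different from $\C$. Let $u$ be continuous and subharmonic in $X$, $0\le u\le T$, let $0<\eta\le T$, and put $Z:=\{t<u<t+\eta\}$. Let $V$ be continuous in $X$, positive in $Z$, and equal to the supremum of the moduli of some family of functions analytic in $X$.

Then there is a continuous $\chi:X\to[0,1]$, equal to $1$ near $\{u\le t\}$ and to $0$ near $\{u\ge t+\eta\}$, with the following property. If $F$ is analytic in $Z$ and $|F|\le\ve V$ there, then $\db v=F\db\chi$ has a continuous solution in $X$ with
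$$|v|\le C(T/\eta)^2\,\ve V.$$
\end{lemma}

\begin{proof}
By conformal invariance we may assume $X=\D$. Take $\chi$ from Lemma \ref{cut} applied to $u/\eta$, and put $m:=|\nabla\chi|$. Let $N:=C(T/\eta)^2\ge[m]$. For $\z\in Z$ choose a member $q_\z$ of the family with $|q_\z(\z)|>V(\z)/2$. The choice can be made measurable, since countably many of the open sets $\{|q|>V/2\}$ cover $Z$. Following Jones \cite{jon}, put
$$J_\z(z):=\exp\left(\frac1N\int_{|w|\ge|\z|}\left(\frac{1+\bar w\z}{1-\bar w\z}-\frac{1+\bar wz}{1-\bar wz}\right)m(w)\,dA(w)\right),$$
$$v(z):=\frac1\pi\int_Z\frac{q_\z(z)}{q_\z(\z)}\,\frac{1-|\z|^2}{1-\bar\z z}\,J_\z(z)\,\frac{F(\z)\,\db\chi(\z)}{z-\z}\,dA(\z).$$
Since $\Re\frac{1+\bar wz}{1-\bar wz}=\frac{1-|wz|^2}{|1-\bar wz|^2}$ and $\|m\|_*\le N$, we have
$$|J_\z(z)|\le e^{2-S(|\z|)/N},\qquad S(r):=\int_{|w|\ge r}\frac{1-|w|^2}{|1-\bar wz|^2}\,m(w)\,dA(w).$$
Also $|F(\z)q_\z(z)/q_\z(\z)|\le2\ve V(z)$. Therefore the part of the integral over $\Delta(z)$ is at most $C\ve V(z)[m]$, and the rest is at most
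$$C\ve V(z)\int_0^1e^{-S(r)/N}\,|dS(r)|\le C\ve V(z)N.$$
The kernel is analytic in $z$ except for a simple pole at $\z$, where the first three factors equal $1$. So $\db v=F\db\chi$. By Weyl's lemma $v-\chi F$ is analytic in $Z$, and $v$ is analytic off the support of $\nabla\chi$. Hence $v$ may be taken continuous.
\end{proof}

If $u\ge0$ is continuous, subharmonic and nonconstant in $\C$, then the sets $X=\{u<T\}$ satisfy the assumption of Lemma \ref{dbar}, by the maximum principle.

\section{Proof of Theorems \ref{th2} and \ref{th3}}

\begin{proof}[Proof of Theorem \ref{th3}]
The case of constant $W$ is trivial. Otherwise $u:=\log W$ is continuous, subharmonic and nonconstant, and every power $W^b$, $b\in\N$, may serve as $V$ in Lemma \ref{dbar}. Let $T_1\ge24$ be a large absolute constant, and put
$$T_{j+1}:=e^{T_j/4},\qquad X_j:=\{u<T_j\}.$$
Then $T_{j+1}\ge3T_j+3$ and $T_{j+1}/8\ge e^{T_j/8}$. In particular, $\log^*T_j\ge j+1$.

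Apply Lemma \ref{dbar} in $X_1$ with $\eta=1/(2k)$, $t=\log2-\eta$ and $V=W^k$. Since $|F|\le e^{1/2}2^{-k}W^k$ in $Z$, we obtain a function $F_1=\chi_0F-v_1$, analytic in $X_1$, with
$$|v_1|\le\ve_1W^k,\qquad\ve_1:=Ck^22^{-k}.$$
Suppose that $F_j=\chi_{j-1}F_{j-1}-v_j$ is analytic in $X_j$, where $F_0:=F$, and that $|v_j|\le\ve_jW^{k+j-1}$. In $\{T_j-1<u<T_j\}$ we have $\chi_{j-1}=0$, so
$$|F_j|=|v_j|\le\ve_je^{1-T_j}W^{k+j}.$$
Lemma \ref{dbar} in $X_{j+1}$, with $t=T_j-1$ and $\eta=1$, gives an analytic function $F_{j+1}=\chi_jF_j-v_{j+1}$ with
$$|v_{j+1}|\le CT_{j+1}^2e^{1-T_j}\ve_jW^{k+j}\le\ve_{j+1}W^{k+j},\qquad\ve_{j+1}:=e^{-T_j/3}\ve_j,$$
provided that $T_1$ is large enough.

In $X_j$ we have $\chi_i=1$ and $We^{-T_i/3}\le e^{-1}$ for all $i>j$. Hence the $F_i$ converge locally uniformly to an entire function $G$, and
$$|G|\le1+\sum_{i\ge1}\ve_iW^{k+i-1}\le1+C\ve_1W^{k+j}\qquad\mbox{in }X_j.$$
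In $X_j\setminus X_{j-1}$, $j\ge2$, we have $\log^*W\ge\log^*T_{j-1}\ge j$, and in $X_1$ we have $W\le e^{T_1}$. This proves the growth estimate. On $\{W=1\}$ all the $\chi_i$ equal $1$, so $|F-G|\le\sum\ve_i\preceq\ve_1$.
\end{proof}

To pass to polynomials we need only a crude estimate.

\begin{lemma}\label{lemn}
If $\deg p=n\ge1$ and $|p(z)|\le1$, then
$$\int_{|p(\z)|=e^n}\frac{|d\z|}{|\z-z|}\preceq n^2.$$
\end{lemma}

\begin{proof}
Assume $z=0$, and write $p(\z)=c\prod(\z-a_i)$ and $\z=se^{i\theta}$. Each ray from $0$, and each circle $|\z|=s$ with at most one exception, meets the curve in at most $2n$ points. Since $|d\z|/|\z|\le|d\theta|+|d\log s|$, it suffices to show that the radii $s$ that occur form a set of logarithmic measure $O(n)$.

The intervals $[|a_i|/2,2|a_i|]$ contribute $O(n)$. For all other $s$,
$$\big|\log|p(\z)|-N(s)\big|\le n\log2,\qquad N(s):=\log|c|+\sum\log\max\{s,|a_i|\}.$$
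For $s\le\min|a_i|$ we have $N(s)\le0$. For larger $s$, the function $N$ increases in $\log s$ with slope at least $1$. So the condition $|N(s)-n|\le n\log2$ holds on a set of logarithmic measure at most $2n\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $G$ be given by Theorem \ref{th3} with $W=\Phi_n$. Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials at $n+1$ Fekete points of $K$. Then $\|\ell_i\|_K\le1$ and
$$\max|\ell_i|\le\Phi_n\le(n+1)\max|\ell_i|.$$
Let $\Gamma$ be the boundary of $\{\max|\ell_i|<e^n\}$, and put $b:=k+\log^*n+3$. On $\Gamma$ we have $\Phi_n\ge e^n$ and $\log^*\Phi_n\le\log^*n+2$. Consequently
$$|G|\preceq k^22^{-k}e^{-n}\Phi_n^b\qquad\mbox{on }\Gamma.$$
Choose $q_\z\in\PP_{bn}$, piecewise constant in $\z\in\Gamma$, with $\|q_\z\|_K\le1$ and $|q_\z(\z)|\ge\Phi_n(\z)^b/2$. The function
$$p(z):=\frac1{2\pi i}\int_\Gamma\frac{G(\z)}{\z-z}\left(1-\frac{q_\z(z)}{q_\z(\z)}\right)d\z$$
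belongs to $\PP_{bn}$. By Cauchy's formula and Lemma \ref{lemn},
$$\|G-p\|_K\preceq n^3e^{-n}k^22^{-k}\preceq k^22^{-k}.\qedhere$$
\end{proof}

\section{Auxiliary Polynomials}

We call a polynomial $P$ of degree $n\ge2$ {\it marked} if

(1) $|P(z)|>1$ for $|z|\ge1$, and the leading coefficient has modulus at most $e^{2n}$;

(2) $P$ comes with a nonempty finite collection of disjoint pairs $\{a,a'\}$ of its zeros, and with pairwise disjoint closed discs in $\D$ centered at these zeros.

\noindent By (1) and the maximum principle, $|P(z)|\ge|z|^n$ for $|z|\ge1$. Let $\Theta(P)$ be the minimum of $|P|$ on the boundaries of the marked discs, and put
$$K_P:=\{|P|\le1\},\qquad s(G):=\min_{\{a,a'\}}|G(a)-G(a')|.$$
We say that $P$ has {\it property} $(k,\ve)$ if
$$s(G)\le\ve\|G\|_{K_P}\qquad(G\in\PP_{kn}).$$
Our task is to raise $k$ by one at the cost of a bounded number of exponentiations of the degree.

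Denote by $\GG_k(P,r)$ the set of functions $G$ that are analytic near $\{|z|\le r\}$ and satisfy $|G|\le\max\{1,|P|\}^k$ on this disc. For $G\in\GG_k(P,1)$ put
$$m(G):=\frac1{2\pi i}\int_{|z|=1}\frac{G(z)}{P(z)^k}\,\frac{dz}z,\qquad\mbox{so that }|m(G)|\le1.$$
It will always be clear to which marked polynomial $s$ and $m$ refer.

For the rest of this section we fix $k\in\N$, $0<\ve\le1$, and a marked polynomial $P$ of degree $n$ with property $(k-1,\ve)$. We also fix an integer
$$h\ge\max\{n,k,\log(1/\ve),h_0\},$$
where $h_0$ is a sufficiently large absolute constant, and put
$$\varrho:=e^{6h},\qquad\gamma:=\tfrac12(2\varrho)^{-2n}\ge e^{-13h^2}.$$

\begin{lemma}\label{core}
If $G\in\GG_k(P,2)$ and $s(G)>6\ve$, then one of the numbers
$$c_l:=\frac1{2\pi i}\int_{|z|=2}\frac{G(z)}{P(z)^k}\,z^l\,\frac{dz}z,\qquad1\le l\le n-1,$$
has modulus at least $e^{-5h}$.
\end{lemma}

\begin{proof}
Let $R_+$ be the Cauchy integral of $G/P^k$ over $|z|=2$. Then $|R_+|\le2$ in $\D$. The function $G_-:=G-P^kR_+$ is analytic in $|z|<2$ and equals $P^k\sum_{l\ge1}c_lz^{-l}$ for $1<|z|<2$. Hence it is a polynomial. It agrees with $G$ at the zeros of $P$, and $\|G_-\|_{K_P}\le3$.

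Let $S$ be the sum of the terms with positive exponents in the Laurent series of $P\sum_{l\ge1}c_lz^{-l}$. It involves only $c_1,\dots,c_{n-1}$, and the polynomial $G_1:=G_--P^{k-1}S$ has degree at most $(k-1)n$. If the lemma failed, we would have $|S|\le n2^ne^{2n}e^{-5h}\le\ve$ in $\D$. Then $\|G_1\|_{K_P}\le4$ and $s(G)\le s(G_1)+2\ve\le6\ve$, a contradiction.
\end{proof}

The next construction places a small copy of $P$ at the origin. This copy is surrounded by a ring of simple zeros, and then by a ring of very small copies of a second polynomial $Q$. The first ring allows us to normalize the copies of $Q$, yet it is too thin to hide the coefficient found in Lemma \ref{core}. That coefficient forces $|m|$ to increase on one of the copies of $Q$.

\begin{lemma}\label{step}
Let $B\ge h^3$ be an integer, $\delta:=e^{-B}$, and let $Q$ be a marked polynomial of degree $d\le B$. There is a marked polynomial $\tilde Q$ such that
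$$B\le\deg\tilde Q\le B^5,\qquad\Theta(\tilde Q)\ge e^{-\delta}\min\{\Theta(P),\Theta(Q)\},$$
and for every $G\in\GG_k(\tilde Q,1)$ with $s(G)\ge7\ve$ there is $G^*\in\GG_k(Q,1)$ with
$$s(G^*)\ge s(G)-C\delta,\qquad|m(G^*)|^2\ge|m(G)|^2+\gamma.$$
\end{lemma}

\begin{proof}
{\it Construction.} Let $q$ be the leading coefficient of $Q$. Put $L:=B^3$ and $z_\nu:=\frac12e^{2\pi i\nu/L}$ for $1\le\nu\le L$. Define $\lambda_\nu>0$ by
\begin{equation}\label{lam}
|q|\lambda_\nu^d=|P(4\varrho z_\nu)|\,(2^L-1)\,L^d.
\end{equation}
Since $|q|\le e^{2B}$ and $d\le B$, we have $\lambda_\nu\ge e^{B^2/2}$. Set
$$\tilde Q(z):=P(4\varrho z)\,\big(1-(4z)^L\big)\,\Pi(z),\qquad
\Pi(z):=\prod_{\nu=1}^L\frac{Q(\lambda_\nu(1-z/z_\nu))}{q\lambda_\nu^d}.$$
The $\nu$-th factor of $\Pi$ equals $1-z/z_\nu$ raised to the power $d$, except that its $d$ zeros are moved to points inside the disc
$$D_\nu:=\{z:\ |1-z/z_\nu|\le1/\lambda_\nu\}.$$
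Since $\prod_\nu(1-z/z_\nu)=1-(2z)^L$, it follows that
\begin{equation}\label{pi}
\Pi(z)=\big(1-(2z)^L\big)^d\big(1+O(e^{-B^2/3})\big)\qquad(|z|\le1/3\mbox{ or }|z|\ge1).
\end{equation}
In particular $\Pi=1+O(e^{-B^2/3})$ for $|z|\le1/3$.

Introduce the local coordinates $\xi_0:=4\varrho z$ and $\xi_\nu:=\lambda_\nu(1-z/z_\nu)$. Then
\begin{equation}\label{copy}
\tilde Q=A_0\,P(\xi_0)\quad(|\xi_0|\le2),\qquad\tilde Q=A_\nu\,Q(\xi_\nu)\quad(|\xi_\nu|\le1),
\end{equation}
where $A_\nu=\omega_\nu(1+O(e^{-B^2/3}))$ with constants $\omega_\nu$ of modulus $1$. For $\nu=0$ this follows from (\ref{pi}). For $\nu\ge1$, the polynomial $A_\nu$ has at most $3B^4$ zeros, all at distance at least $1/L$ from $z_\nu$. So it is constant on $D_\nu$ up to the stated error. Its modulus is given by (\ref{lam}), because $\prod_{\mu\ne\nu}(1-z_\nu/z_\mu)=L$.

We have $\deg\tilde Q=n+L+Ld\in[B,B^5]$. The logarithm of the modulus of the leading coefficient is at most
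$$2n+n\log(4\varrho)+L\log4+Ld\log2\le2\deg\tilde Q.$$
By (\ref{pi}), $|\tilde Q|>1$ for $|z|\ge1$. We mark the pairs and discs of $P$ in the coordinate $\xi_0$, and those of $Q$ in each coordinate $\xi_\nu$, $\nu\ge1$. The bound for $\Theta(\tilde Q)$ follows from (\ref{copy}).

\medskip
{\it Restriction to the copies.} Let $G\in\GG_k(\tilde Q,1)$ with $s(G)\ge7\ve$, and put $R:=G/\tilde Q^k$. Thus $|R|\le1$ at all points of $\overline\D$ where $|\tilde Q|\ge1$. Regard $G_\nu:=e^{-\delta}GA_\nu^{-k}$ as a function of $\xi_\nu$. Since $k\le B$, (\ref{copy}) gives
$$G_0\in\GG_k(P,2),\qquad G_\nu\in\GG_k(Q,1)\quad(\nu\ge1),\qquad s(G_\nu)\ge s(G)-C\delta>6\ve.$$
Here we used that $|G|\le1$ at the marked zeros. It also follows that $|R|\le e^\delta$ on $\partial D_\nu$.

By Lemma \ref{core} there is $l$, $1\le l\le n-1$, such that
\begin{equation}\label{signal}
\left|\frac1{2\pi i}\int_{|\xi_0|=2}R(z)(4z)^l\frac{dz}z\right|\ge\varrho^{-l}e^{-5h}\ge e^h\varrho^{-n}.
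\end{equation}

\medskip
{\it Crossing the ring of simple zeros.} Put $\tau:=8\varrho^{-n}$. Surround each zero $\omega/4$ of $1-(4z)^L$ by the circle $|4z-\omega|=\tau/L$. On these circles $|1-(4z)^L|\ge\tau/2$ and $|P(4\varrho z)|\ge\varrho^n/2$. Hence $|\tilde Q|>1$ and $|R|\le1$ there. The integral in (\ref{signal}), taken over all these circles, therefore has modulus at most $2\tau=16\varrho^{-n}$. By Cauchy's theorem,
\begin{equation}\label{beta}
\beta:=\frac1{2\pi i}\int_{|z|=1/3}R(z)(2z)^l\frac{dz}z\qquad\mbox{satisfies}\qquad|\beta|\ge(2\varrho)^{-n}.
\end{equation}

\medskip
{\it Choice of a copy of $Q$.} Put
$$m_\nu:=\frac1{2\pi i}\int_{\partial D_\nu}\frac{R(z)\,dz}{z-z_\nu}=e^\delta m(G_\nu).$$
For $j=0$ and $j=l$ integrate the form
$$R(z)\,(2z)^j\,\frac{(2z)^L}{(2z)^L-1}\,\frac{dz}z$$
over the boundary of $\{1/3<|z|<1\}\setminus\bigcup D_\nu$. On $|z|=1/3$ we have $|R|\le1$, and the contribution is $O((2/3)^L)$. On $|z|=1$ the fraction is $1+O(2^{-L})$. On $\partial D_\nu$ the form equals
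$$\frac{(2z_\nu)^j}{L}\,\big(1+O(L/\lambda_\nu)\big)\,\frac{R(z)\,dz}{z-z_\nu}.$$
Consequently
$$\frac1L\sum_{\nu=1}^Lm_\nu(2z_\nu)^j=\frac1{2\pi i}\int_{|z|=1}R(z)(2z)^j\frac{dz}z+O(\delta).$$
For $j=0$ the integral on the right is $m(G)$. For $j=l$ it is $\beta+O(\delta)$, since the total length of the circles $\partial D_\nu$ is $O(\delta)$. The numbers $2z_\nu$ are the $L$-th roots of unity and $0<l<L$. So Bessel's inequality and (\ref{beta}) yield
$$\frac1L\sum_{\nu=1}^L|m_\nu|^2\ge|m(G)|^2+2\gamma-C\delta.$$
As $\delta\le e^{-h^3}$ and $\gamma\ge e^{-13h^2}$, we may take $G^*:=G_\nu$ with $|m_\nu|$ maximal.
\end{proof}

\begin{lemma}\label{level}
There is a marked polynomial $P^*$ with property $(k,8\ve)$ such that
$$h\le\deg P^*\le\exp_4h,\qquad\Theta(P^*)\ge\Theta(P)\exp(-e^{-h}).$$
\end{lemma}

\begin{proof}
Let $Q_0:=P$, and let $Q_{i+1}:=\tilde Q_i$ be given by Lemma \ref{step} with $B=B_i:=h^{3\cdot5^i}$. Put $P^*:=Q_N$, where $N:=\lfloor1/\gamma\rfloor+1\le e^{14h^2}$. Then $\deg P^*\le B_N\le\exp_4h$. The bound for $\Theta$ holds because $\sum e^{-B_i}\le e^{-h}$.

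Suppose that $\deg G\le k\deg P^*$, $\|G\|_{K_{P^*}}=1$ and $s(G)>8\ve$. By the maximum principle applied to $G/(P^*)^k$, we have $G\in\GG_k(P^*,1)$. Since $C\sum e^{-B_i}<\ve$, Lemma \ref{step} can be applied $N$ times in succession. It produces a function in $\GG_k(P,1)$ with $|m|^2\ge N\gamma>1$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{th4}}

(i) Let $\kappa$ be a large integer. Start with $48(z^2-1/4)$, marked by the pair $\{1/2,-1/2\}$ and by discs of radius $1/4$. For this polynomial $\Theta=9$. It has property $(0,\frac128^{-\kappa})$, since $s$ vanishes on constants.

Apply Lemma \ref{level} for $k=1,\dots,\kappa$ with $h=h_k$, where
$$h_1:=h_0+3\kappa,\qquad h_{k+1}:=\lfloor\exp_4h_k\rfloor.$$
We obtain a marked polynomial $P$ with property $(\kappa,1/2)$ and $\Theta(P)\ge6$. Its degree $n$ satisfies $\kappa\le n\le\exp_{4\kappa}h_1$, so that
\begin{equation}\label{kap}
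\log^*n\le4\kappa+\log^*h_1\le5\kappa.
\end{equation}
For each marked pair $\{a,a'\}$ let $F:=1$ on the disc about $a$ and $F:=-1$ on the disc about $a'$. Let $F:=0$ elsewhere. Then $F$ is locally constant on $\{|P|<6\}$. If $G\in\PP_{\kappa n}$ and $\|F-G\|_{K_P}\le1/2$, then $s(G)\ge1$ and $\|G\|_{K_P}\le3/2$. This contradicts property $(\kappa,1/2)$. Hence
\begin{equation}\label{low}
E_{\kappa n}(F,K_P)\ge1/2,
\end{equation}
which together with (\ref{kap}) proves (i).

\medskip
(ii) Take examples $(P_j,F_j,n_j,\kappa_j)$ from part (i), with $n_j$ increasing as fast as required below and $n_{j+1}\ge11n_j$. Put $\xi_j:=z/n_j-10$. Apply the classical Bernstein--Walsh theorem to the fixed pair of discs $|z|\le1$ and $|z-10|\le1$, and rescale. This gives polynomials $b_j$ of degree at most $Cn_j$ with
$$|b_j|\le e^{-8n_j}\quad(|z|\le n_j),\qquad|1-b_j|\le e^{-8n_j}\quad(|\xi_j|\le1).$$
Define $\Pi_0:=0$ and
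$$\Pi_j:=\Pi_{j-1}+b_j\,\big(P_j(\xi_j)-\Pi_{j-1}\big).$$
For $|z|\le11n_j$ we have $|P_j(\xi_j)|\le e^{6n_j}$. We choose $n_j\ge\deg\Pi_{j-1}$ so large that $|\Pi_{j-1}|\le e^{n_j}$ there as well. Then
$$|\Pi_j-\Pi_{j-1}|\le e^{-n_j}\quad(|z|\le n_j),\qquad|\Pi_j-P_j(\xi_j)|\le e^{-n_j}\quad(|\xi_j|\le1).$$
Since $\deg(\Pi_j-\Pi_{j-1})\le Cn_j$, the first inequality implies
$$|\Pi_j-\Pi_{j-1}|\le e^{-n_j}\max\{1,|z|/n_j\}^{Cn_j}\le e^{-n_j}e^{C|z|}\qquad(z\in\C).$$
Thus $P:=\frac12\lim\Pi_j$ is of exponential type, and $|2P-P_j(\xi_j)|\le1$ for $|\xi_j|\le1$.

Let $F:=F_j(\xi_j)$ for $|\xi_j|\le1$ and $F:=0$ elsewhere. The set $\{|P|<2\}$ misses the boundaries of all marked discs, so $F$ is locally constant on it. The set $\{|P|\le1\}$ contains every set $\{\xi_j\in K_{P_j}\}$.

Let $G$ be entire with $|F-G|\le1/4$ on $\{|P|\le1\}$. For $|\xi_j|\le1$, its Taylor polynomial of degree $\kappa_jn_j$ at the point $10n_j$ differs from $G$ by at most $2^{-\kappa_jn_j}\max_{|z|=12n_j}|G|$. By (\ref{low}) this number is at least $1/4$. Now (\ref{kap}) proves (ii).\hfill$\Box$

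\section{Proof of Theorem \ref{th1}}

In this section the constants may depend on $f$ and $\alpha$.

(i) Suppose that $E_n(f,K)=O(n^{-\alpha})$, and let $p_n\in\PP_n$ be best approximants. Put $F_0:=p_1$ and $F_j:=p_{2^j}-p_{2^{j-1}}$. Since $|F_j|\le2\|F_j\|_K$ in $\Omega_{2^j}$, we get (\ref{rep}).

Conversely, assume (\ref{rep}). For large $N$ put $L:=\log^*N+3$ and $m:=N/(2L)$. If $2^j\le m$, then
$$k_j:=\lfloor N2^{-j}\rfloor-L\ge m2^{-j}.$$
Apply Theorem \ref{th2} to $F_j$ with $n=2^j$ and $k=k_j$. Since $k^22^{-k}\preceq e^{-k/2}$, we obtain
$$E_N(f,K)\preceq\sum_{2^j\le m}2^{-j\alpha}e^{-m2^{-j}/2}+\sum_{2^j>m}2^{-j\alpha}\preceq m^{-\alpha}.$$

\medskip
(ii) We construct decreasing compact sets $K_j$ and increasing finite sets $Y_j\subset{\rm int}\,K_j$, starting with $K_0:=\overline\D$ and $Y_0:=\{0\}$. Given $K_{j-1}$ and $Y_{j-1}$, let
$$S_j(z):=t\prod_{y\in Y_{j-1}}(z-y),$$
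with $t$ so large that $\{|S_j|\le2\}\subset K_{j-1}$. Take an example $(P_j,F_j,n_j,\kappa_j)$ from Section 5, translated so that $P_j(0)=0$. Then $K_{P_j}\subset\{|z|\le2\}$. Put
$$K_j:=\{|P_j\circ S_j|\le1\},\qquad f_j:=F_j\circ S_j,\qquad N_j:=n_j\deg S_j.$$
We have $K_j\subset K_{j-1}$ and $Y_{j-1}\subset{\rm int}\,K_j$. We choose $n_j\ge\deg S_j$ so large that, for $j\ge2$,
\begin{equation}\label{fast}
N_j\ge e^{N_{j-1}},\qquad\sum_{i<j}E_{N_j}(f_i,K_i)\le e^{-\sqrt{N_j}}.
\end{equation}
This is possible by the classical Bernstein--Walsh theorem, since $f_i$ is analytic near $K_i$.

Averaging a polynomial of degree at most $\kappa_jN_j$ over the fibers of $S_j$ gives a polynomial of degree at most $\kappa_jn_j$. So (\ref{low}) implies $E_{\kappa_jN_j}(f_j,K_j)\ge1/2$. The interior of $K_j$ is dense in $K_j$, and $\PP_{\kappa_jN_j}$ is finite-dimensional. Hence there is a finite set $Y_j$ with $Y_{j-1}\subset Y_j\subset{\rm int}\,K_j$ on which $f_j$ is at distance at least $1/3$ from $\PP_{\kappa_jN_j}$.

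The set $K:=\bigcap K_j$ has connected complement and contains every $Y_j$. For $n\ge N_j$ its neighborhood $\Omega_n$ lies in $\{|P_j\circ S_j|<2\}$, where $f_j$ is analytic and $|f_j|\le1$. Therefore
$$f:=\sum_jN_j^{-\alpha}f_j\in\Lambda^\alpha(K).$$
For $N=\kappa_jN_j$ with $j$ large, (\ref{fast}) gives
$$E_N(f,K)\ge\frac13N_j^{-\alpha}-e^{-\sqrt{N_j}}-\sum_{i>j}N_i^{-\alpha}\ge\frac14\Big(\frac{\kappa_j}N\Big)^\alpha.$$
Finally, $N\le n_j^3$, so $\log^*N\le6\kappa_j$ by (\ref{kap}).\hfill$\Box$

\section{Proof of Theorem \ref{th5}}

Here the constants may depend on those in (\ref{up}) and (\ref{lev}). Let $u:=\sigma M/2$, and let $\mu$ be the Riesz measure of $u$, which is carried by $E$. We write $g_Y$ for the Green function of an open set $Y$. Condition (\ref{up}) will allow us to replace the integer exponents of Section 3 by fractional ones.

\begin{lemma}\label{mass}
Every bounded component $Y$ of $\{u<s\}$ satisfies $s\preceq\mu(Y)$.
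\end{lemma}

\begin{proof}
The domain $Y$ is simply connected and contains a point $x\in E$. Let $r:={\rm dist}(x,\partial Y)$, and let $\nu$ be the equilibrium measure of the set $E_0:=\{z\in E:|z-x|\le r/2\}$. By Koebe's theorem, $g_Y(z,w)\le\log(Cr/|z-w|)$ for $z,w\in E_0$. Hence (\ref{up}) gives $\int g_Y(z,w)d\nu(z)\le C$ for $w\in E_0$, and by the maximum principle for all $w\in Y$. Since $u=s-\int_Yg_Y(\cdot,w)d\mu(w)$ vanishes on $E_0$,
$$s=\int\!\!\int_Yg_Y(z,w)\,d\mu(w)\,d\nu(z)\le C\mu(Y).\qedhere$$
\end{proof}

\begin{lemma}\label{frac}
Let $1\le a\le2$, and let $T$ be sufficiently large. There is a function $q$, analytic in $X:=\{u<T\}$, such that
$$|q|\le e^{au+C\sqrt T}\ \mbox{ in }X,\qquad|q|\ge e^{au-C\sqrt T}\ \mbox{ in }\{T/4\le u<T\}.$$
\end{lemma}

\begin{proof}
Let $s:=\sqrt T$. On each bounded component $Y$ of $\{u<s\}$ let $\theta$ be the constant in $[0,1/\mu(Y))$ for which $(a+\theta)\mu(Y)$ is an integer. Let $\theta:=0$ elsewhere, and put
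$$\tilde u:=au-\int_Xg_X(\cdot,w)\,\theta(w)\,d\mu(w).$$
We have $\theta\preceq1/s$ by Lemma \ref{mass}, and $\int_Xg_X\,d\mu\le T$. Therefore $au-C\sqrt T\le\tilde u\le au$.

The function $\tilde u$ has Riesz measure $(a+\theta)\mu$. A Jordan curve in $\{s<u<T\}$ surrounds only whole bounded components of $\{u<s\}$, so it encloses an integer mass. Thus $\tilde u=\log|\Psi|$ for some $\Psi$ analytic in $\{s<u<T\}$. Apply Lemma \ref{dbar} with $t=s$, $\eta=1$ and $V=1$. It gives $v$ with $\db v=\Psi\db\chi$ and $|v|\preceq T^2e^{2s}$. The function $q:=(1-\chi)\Psi+v$ has the required properties.
\end{proof}

We claim the following. If $F$ is analytic in $\{M<\delta\}$, $|F|\le1$, and $T_0:=\sigma\delta/2$ is sufficiently large, then there is an entire function $G$ with
\begin{equation}\label{upr}
\|F-G\|_E\le e^{1-\sigma\delta/2},\qquad|G|\le1+e^{\sigma M}.
\end{equation}
To see this, put
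$$T_j:=2^jT_0,\qquad a_j:=1+\sum_{i<j}T_i^{-1/4}\le2,\qquad\ve_j:=2^{-j}e^{1-T_0},$$
and $Z_j:=\{T_j-1<u<T_j\}$. Suppose that $F^{(j)}$ is analytic in $\{u<T_j\}$ and that $|F^{(j)}|\le\ve_je^{a_ju}$ in $Z_j$. This holds for $F^{(0)}:=F$. Take $q$ from Lemma \ref{frac} with $T=T_{j+1}$ and $a=a_{j+1}$. Then
$$|F^{(j)}|\le\ve_j\exp\big(-T_j^{3/4}+C\sqrt{T_j}\big)\,|q|\qquad\mbox{in }Z_j.$$
Lemma \ref{dbar} with $V=|q|$ gives a function $F^{(j+1)}=\chi_jF^{(j)}-v_{j+1}$, analytic in $\{u<T_{j+1}\}$, with
$$|v_{j+1}|\le\ve_{j+1}e^{a_{j+1}u}.$$
Since $F^{(j+1)}=-v_{j+1}$ in $Z_{j+1}$, the induction continues. The functions $F^{(j)}$ converge locally uniformly, and their limit $G$ satisfies (\ref{upr}).

From now on the constants may also depend on $f$ and $\alpha$. Let $f=\sum F_j$ as in Theorem \ref{th5}. Apply (\ref{upr}), with $\delta=2^{-j}$, to those $F_j$ for which $2^j\le\sigma/C$. By (\ref{lev}) the approximants belong to ${\cal E}_{C\sigma}$. Hence
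$$A_{C\sigma}(f,E)\preceq\sum_{2^j\le\sigma/C}2^{-j\alpha}e^{-\sigma2^{-j}/2}+\sum_{2^j>\sigma/C}2^{-j\alpha}\preceq\sigma^{-\alpha}.$$

Conversely, let $q_j\in{\cal E}_{2^j}$ satisfy $\|f-q_j\|_E\preceq2^{-j\alpha}$. Put $F_0:=q_0$ and $F_j:=q_j-q_{j-1}$. By (\ref{lev}), $|F_j|\preceq2^{-j\alpha}$ in $\{M<2^{-j}\}$, which is the required representation.\hfill$\Box$

\end{document}
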